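\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Sn{\mathbb S}
\def\E{\mathbb E}
\def\ep{\epsilon}
\def\one{\mathbf 1}
\def\NT{\mathcal N}
\def\PP{\mathscr P}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[The Meyers--Ziemer inequality for singular integrals]{Pointwise bounds and the Meyers--Ziemer inequality for rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a rough singular integral satisfies the Meyers--Ziemer inequality $\int|T_\Omega f|\,d\mu\leq C\int|\nabla f|\,M_1\mu$. This inequality is equivalent to a pointwise bound that is strictly stronger than $|T_\Omega f|\leq cI_1(|\nabla f|)$. In the plane we prove that it holds if and only if $\Omega$ is even and square integrable. In higher dimensions evenness is again necessary, and the optimal rearrangement invariant class of symbols is $L^{n-1,1}$, or $L^2$ if $\mu$ has $(n-1)$-dimensional growth. The main tool is a decomposition of any set of finite perimeter into regions between two Lipschitz graphs.
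\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$. The Riesz potential and the fractional maximal function of order one of a locally finite Borel measure $\mu\geq 0$ on $\R^n$ are
$$I_1\mu(x)=\int_{\R^n}\frac{d\mu(y)}{|x-y|^{n-1}},\qquad M_1\mu(x)=\sup_{r>0}\frac{\mu(B(x,r))}{r^{n-1}}.$$
For $1<p<n$ the Sobolev inequality is a consequence of the bound
\begin{equation}\label{subrep}|f(x)|\leq c_nI_1(|\nabla f|)(x),\qquad f\in C_c^\infty(\R^n).\end{equation}
When $p=1$ this bound loses information, and its place is taken by
\begin{equation}\label{MZ}\int_{\R^n}|f|\,d\mu\leq c_n\int_{\R^n}|\nabla f|\,M_1\mu\,dx.\end{equation}
We call $\mu$ a \emph{Frostman measure} if $M_1\mu\leq1$ everywhere. For such measures \eqref{MZ} is the trace inequality of Meyers and Ziemer \cite{MZ}; for general $\mu$ see \cite{BMOPR,MPW}. A point mass in \eqref{MZ} returns \eqref{subrep}, densities in $L^n$ give the Gagliardo--Nirenberg inequality, and surface measures give trace theorems.

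\subsection{Known pointwise bounds}
Given $\Omega\in L^1(\Sn^{n-1})$ with mean zero, write $y'=y/|y|$ and
$$T_\Omega f(x)=\mathsf{p.v.}\int_{\R^n}\frac{\Omega(y')}{|y|^n}f(x-y)\,dy,\qquad T^*_\Omega f(x)=\sup_{a>0}\Big|\int_{|y|>a}\frac{\Omega(y')}{|y|^n}f(x-y)\,dy\Big|.$$
We ask whether $f$ can be replaced by $T_\Omega f$ on the left side of \eqref{MZ}. The closest earlier results are the following.
\begin{itemize}
\item Hoang, Moen, and P\'erez \cite{HMP,HMP2} proved that
\begin{equation}\label{HMPbd}|T_\Omega f(x)|\leq cI_1(|\nabla f|)(x)\end{equation}
when $\Omega\in L^{n,\infty}(\Sn^{n-1})$. They also showed in \cite{HMP2} that \eqref{HMPbd} is equivalent to the estimate $\|T_\Omega f\|_{L^{n',\infty}(\mu)}\leq C\int|\nabla f|(M\mu)^{1/n'}$ for all $\mu$, where $M$ is the Hardy--Littlewood maximal operator.
\item Moen and P\'erez \cite{MP} characterized \eqref{HMPbd} by the condition $\Omega\in\dot W^{-1,\infty}(\Sn^{n-1})$. It holds for all mean zero $\Omega\in L^1(\Sn^1)$, and for all mean zero $\Omega\in L^{n-1,\infty}(\Sn^{n-1})$ when $n\geq3$.
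\item Spector \cite{Sp} showed that the analogue of the Meyers--Ziemer inequality fails for the Riesz transforms. Thus no size or smoothness condition on $\Omega$ can suffice.
\item Smooth even kernels have an extra cancellation: $T_\Omega\one_D$ is bounded when $D$ is a bounded $C^{1,\ep}$ domain (see \cite{MOV}). Boundedness fails already when $D$ is a square.
\end{itemize}

\subsection{The main results}
We consider three properties of $T_\Omega$, each required for all $f\in C_c^\infty(\R^n)$ with a uniform constant. The trace inequality is
\begin{equation}\tag{T}\label{T}\int|T_\Omega f|\,d\mu\leq C\int|\nabla f|\,dx\quad\text{for all Frostman measures }\mu.\end{equation}
The weighted inequality is
\begin{equation}\tag{W}\label{W}\int|T_\Omega f|\,d\mu\leq C\int|\nabla f|\,M_1\mu\,dx\quad\text{for all }\mu.\end{equation}
The pointwise bound asks for functions $g_j\geq0$, depending on $f$, such that
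\begin{equation}\tag{P}\label{P}\sum_{j\in\Z}g_j\leq|\nabla f|\quad\text{and}\quad|T_\Omega f(x)|\leq C\sum_{j\in\Z}2^{j(1-n)}\int_{B(x,2^j)}g_j\quad\text{for all }x.\end{equation}
If every $g_j$ is replaced by $|\nabla f|$, the last sum is comparable to $I_1(|\nabla f|)(x)$. So \eqref{P} improves \eqref{HMPbd} by using each portion of the gradient at only one scale. By Fubini's theorem \eqref{P} implies \eqref{W}, which implies \eqref{T}. In the plane we have a complete answer.

\begin{theorem}\label{plane} Suppose $n=2$ and $\Omega\in L^1(\Sn^1)$ has mean zero. Then each of \eqref{T}, \eqref{W}, and \eqref{P} holds if and only if $\Omega$ is even and belongs to $L^2(\Sn^1)$.
\end{theorem}

Theorem \ref{plane} follows from the next three theorems, which hold in every dimension. The positive results appear to be new even for the Beurling transform.

\begin{theorem}\label{trace} Suppose $\Omega\in L^2(\Sn^{n-1})$ is even and has mean zero. Then
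$$\int T_\Omega^*f\,d\mu\leq c_n\|\Omega\|_{L^2(\Sn^{n-1})}|Df|(\R^n)$$
for every Frostman measure $\mu$ and every $f\in BV(\R^n)\cap L^2(\R^n)$.
\end{theorem}

Set $\mathcal X=L^2(\Sn^1)$ if $n=2$ and $\mathcal X=L^{n-1,1}(\Sn^{n-1})$ if $n\geq3$. Note that $\mathcal X\subseteq L^2$. The class $L^{n,\infty}$ of \cite{HMP,HMP2} is contained in $\mathcal X$ exactly when $n\geq3$.

\begin{theorem}\label{pointwise} Suppose $\Omega\in\mathcal X$ is even and has mean zero. Then \eqref{W} and \eqref{P} hold with $C=c_n\|\Omega\|_{\mathcal X}$, even with $T_\Omega^*$ in place of $T_\Omega$.
\end{theorem}

\begin{theorem}\label{necessary} Suppose $\Omega\in L^1(\Sn^{n-1})$ has mean zero.
\begin{enumerate}
\item[(a)] If \eqref{T} holds, then $\Omega$ is even.
\item[(b)] If $n=2$ and \eqref{T} holds, then $\Omega\in L^2(\Sn^1)$.
\item[(c)] Let $\mathcal Y$ be a rearrangement invariant Banach function space on $\Sn^{n-1}$. If \eqref{T} holds for all even mean zero symbols in $\mathcal Y$, then $\mathcal Y\subseteq L^2$. If \eqref{W} holds for all of them, then $\mathcal Y\subseteq\mathcal X$.
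\end{enumerate}
\end{theorem}

For $n\geq3$ we do not claim a characterization of the individual symbols.

The usual proof of \eqref{MZ} covers the level sets of $f$ by balls. Since $T_\Omega$ is not a positive operator, we need an exact decomposition instead of a covering. An \emph{$L$-epigraph} in the direction $e\in\Sn^{n-1}$ is a set $\{u+te:u\in e^\perp,\ t>A(u)\}$, where $A:e^\perp\to\R$ is $L$-Lipschitz. An \emph{$L$-lens} of size $r(D)$ is a set $D=U_1\setminus U_2$, contained in a ball of radius $r(D)$, where $U_2\subseteq U_1$ are $L$-epigraphs in the same direction.

\begin{theorem}\label{lenses} There are constants $L$ and $C$, depending only on $n$, with the following property. Up to null sets, every $E\subseteq\R^n$ of finite measure and finite perimeter is a countable disjoint union of sets $D_j\setminus\bigcup_iD_{ji}$, where $D_j$ is an $L$-lens, the $D_{ji}$ are disjoint $L$-lenses in $D_j$, and
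$$\sum_j r(D_j)^{n-1}+\sum_{j,i}r(D_{ji})^{n-1}\leq C\Per(E).$$
\end{theorem}

Theorem \ref{lenses} reduces estimates on $BV$ to a testing condition on Lipschitz graphs. Its predecessors include Jones's Lipschitz decomposition of simply connected planar domains \cite{Jo}, the corona decompositions of David and Semmes \cite{DS}, the decompositions of cycles and sets of Young \cite{Yo} and Naor and Young \cite{NY}, and the atomic decomposition in \cite{SSS}. Our proof combines De Giorgi's notion of excess with the growth of the $L^1$ norm of a martingale, a device used for Sobolev inequalities in \cite{ASW}.

\subsection{Consequences}
By Minkowski's inequality, \eqref{P} contains the whole scale of endpoint Sobolev inequalities
$$\|T_\Omega f\|_{L^q(\mu)}\leq C\int|\nabla f(y)|\,\sup_{r>0}\frac{\mu(B(y,r))^{1/q}}{r^{n-1}}\,dy,\qquad1\leq q\leq n'.$$
Applied to the second order Riesz transforms, Theorem \ref{pointwise} and \eqref{MZ} give the Calder\'on--Zygmund type estimate
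$$\int|D^2u|\,d\mu\leq c_n\int|\nabla\Delta u|\,M_1\mu\,dx,\qquad u\in C_c^\infty(\R^n).$$
Finally, we can improve the almost everywhere existence of principal values by one full dimension.

\begin{corollary}\label{pv} Suppose $\Omega\in L^2(\Sn^{n-1})$ is even and has mean zero, and $f\in BV(\R^n)\cap L^2(\R^n)$. Then the principal value $T_\Omega f(x)$ exists for $\mathcal H^{n-1}$-almost every $x\in\R^n$.
\end{corollary}

\subsection{Plan of paper}
Section \ref{prelim} contains notation and two lemmas. We prove Theorem \ref{lenses} in Section \ref{decomp}, and Theorem \ref{trace} and Corollary \ref{pv} in Section \ref{maxbounds}. Section \ref{ptwise} deals with Theorem \ref{pointwise} and Section \ref{nec} with Theorem \ref{necessary}.

\section{Preliminaries}\label{prelim}

Unless stated otherwise, $c$ and $C$ depend only on $n$. We write $k(y)=\Omega(y')|y|^{-n}$ and
$$T_{a,b}f(x)=\int_{a<|y|<b}k(y)f(x-y)\,dy,\qquad\NT f(x)=\sup_{a>0,\ |z-x|\leq a}|T_{a,\infty}f(z)|.$$
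If $\Omega$ and $f$ are in $L^2$, these integrals converge absolutely at every point, and the functions $T_\Omega^*f\leq\NT f$ are lower semicontinuous. We use the coarea formula and the relative isoperimetric inequality in their standard forms \cite{AFP}. The sidelength of a cube $Q$ is $\ell(Q)$, and $\lambda Q$ is its concentric dilate.

\subsection{Tent functions}
Fix a set $E$ of finite perimeter. A \emph{node} is a pair $P=(z_P,j)$ with $j\in\Z$ and $z_P\in2^j\Z^n$. We write $P\in\PP_j$, $\ell(P)=2^j$, and
$$\psi_P(x)=\prod_{i=1}^n\big(1-2^{-j}|x_i-(z_P)_i|\big)_+,\qquad\Pi_jV=\sum_{P\in\PP_j}V(z_P)\psi_P.$$
Thus $\Pi_j$ is multilinear interpolation, $\Pi_j1=1$, and $\Pi_i\psi_P=\psi_P$ when $2^i\leq\ell(P)$. Define
$$F_P=\int\psi_P\,dD\one_E=-\int_E\nabla\psi_P,\qquad\gamma_P=\sum_{P'\in\PP_{j-1}}\psi_P(z_{P'})|F_{P'}|-|F_P|.$$
Then $|F_P|\leq C\ell(P)^{n-1}$. Since $F_P=\sum_{P'\in\PP_{j-1}}\psi_P(z_{P'})F_{P'}$, we have $\gamma_P\geq0$. The numbers $\sigma_j=\sum_{P\in\PP_j}|F_P|$ lie in $[0,\Per(E)]$ and $\sum_{P\in\PP_j}\gamma_P=\sigma_{j-1}-\sigma_j$. Hence
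\begin{equation}\label{budget}\sum_P\gamma_P\leq\Per(E).\end{equation}
For a unit vector $e$, the excess $X^e_P=|F_P|-F_P\cdot e\geq0$ satisfies
\begin{equation}\label{excess}\sum_{P'\in\PP_{j-1}}\psi_P(z_{P'})X^e_{P'}=X^e_P+\gamma_P,\qquad P\in\PP_j.\end{equation}
We write $P\prec P'$ if $\ell(P)<\ell(P')$ and $\psi_{P'}(z_P)>0$. In that case $\psi_{P'}\geq\psi_{P'}(z_P)\psi_P$, so this relation is transitive.

\begin{lemma}\label{stop} Suppose $X^e_{P_0}=0$ and $\mathscr A$ is a family of pairwise incomparable nodes $P\prec P_0$. Let $\mathscr U$ be the set of nodes $P'$ such that $\ell(P')\leq\ell(P_0)$ and $P\prec P'$ for some $P\in\mathscr A$. Then
$$\sum_{P\in\mathscr A}\psi_{P_0}(z_P)X^e_P\leq\sum_{P'\in\mathscr U}\gamma_{P'}.$$
\end{lemma}

\begin{proof} We may assume that $\mathscr A$ is finite. Put $w_P=\psi_{P_0}(z_P)\leq1$, $\mathscr A_j=\mathscr A\cap\PP_j$, and $\mathscr U_j=\mathscr U\cap\PP_j$. The last two sets are disjoint. Let $2^j\leq\ell(P_0)$ and $P\in\mathscr A_{j-1}\cup\mathscr U_{j-1}$. Every $P'\in\PP_j$ with $P\prec P'$ lies in $\mathscr U_j$, so $w_P=\sum_{P'\in\mathscr U_j}w_{P'}\psi_{P'}(z_P)$. By \eqref{excess},
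$$\sum_{P\in\mathscr A_{j-1}}w_PX^e_P+\sum_{P\in\mathscr U_{j-1}}w_PX^e_P\leq\sum_{P'\in\mathscr U_j}w_{P'}X^e_{P'}+\sum_{P'\in\mathscr U_j}\gamma_{P'}.$$
When $2^j=\ell(P_0)$ the first sum on the right vanishes, because $w_{P'}=0$ for $P'\neq P_0$. Now sum in $j$.
\end{proof}

\subsection{An estimate on the line}
For smooth $G$, an $L^2$ bound for the function $S$ below is part of the classical theory of singular integrals on Lipschitz graphs \cite{CMM,CDM}; see \cite{HeMP} for recent bounds when $G(s)=s^m$. We need the dependence on $\|G'\|_{L^2}$, so we give a direct proof.

\begin{lemma}\label{line} Suppose $v:\R\to[-L,L]$ is measurable and vanishes outside a bounded interval $I$, and let $v_t(x)=\frac1t\int_x^{x+t}v$. If $G\in W^{1,2}(-L,L)$, $0<a<b<\infty$, and
$$S(x)=\int_a^b\big[G(v_t(x))-G(v_t(x-t))\big]\frac{dt}t,$$
then $\|S\|_{L^2(\R)}^2\leq CL|I|\,\|G'\|_{L^2(-L,L)}^2$.
\end{lemma}

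\begin{proof} We may assume $G(0)=0$, so that $f_t=G(v_t)\in L^2(\R)$. Let $w$ be the square of the uncentered maximal function of $G'\one_{(-L,L)}$. Then $\int w\leq C\|G'\|_2^2$. Put $d_s(\alpha,\beta)=\min(|\alpha-s|,|\beta-s|)$ if $s$ lies between $\alpha$ and $\beta$, and $d_s(\alpha,\beta)=0$ otherwise. Since $\int d_s(\alpha,\beta)\,ds=(\alpha-\beta)^2/4$, we have
\begin{equation}\label{tanaka}|G(\alpha)-G(\beta)|^2\leq4\int d_s(\alpha,\beta)w(s)\,ds,\qquad\alpha,\beta\in[-L,L].\end{equation}

Fix $s\in\R$ and an integer $N\geq1$. For $x\in\R$ and $\tau>0$, let $b_i=v_\tau(x+i\tau)-s$ for $0\leq i<2N$, and
$$\Gamma(x,\tau)=\frac1{2N}\sum_i|b_i|-\Big|\frac1{2N}\sum_ib_i\Big|=\frac1N\min\Big(\sum_ib_i^+,\sum_ib_i^-\Big).$$
The function $\Psi(\tau)=\int(|v_\tau-s|-|s|)\,dx$ satisfies $|\Psi|\leq L|I|$, and $\int\Gamma\,dx=\Psi(\tau)-\Psi(2N\tau)$. Therefore
\begin{equation}\label{gap}\int_0^\infty\!\!\int_\R\Gamma\,dx\,\frac{d\tau}\tau\leq2L|I|\log(2N).\end{equation}
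For $0\leq i\leq N$ let $m_i=\frac1N(b_i+\dots+b_{i+N-1})=v_{N\tau}(x+i\tau)-s$. We claim that
\begin{equation}\label{comb}\sum_{i=0}^{N-1}d_0(b_i,b_{i+N})\leq N\Gamma,\qquad\sum_{i=0}^{N-1}d_0(m_i,m_{i+1})\leq6\Gamma.\end{equation}
By symmetry we may assume $N\Gamma=\sum b_i^-$. The first inequality follows from $d_0(\alpha,\beta)\leq\alpha^-+\beta^-$. The second is trivial if no $m_i$ is negative. Otherwise let $p\leq q$ be the first and last indices with $m_i<0$. Only the terms with $p-1\leq i\leq q$ contribute, and those with $i=p-1$ or $i=q$ are each at most $\Gamma$. For $p\leq i<q$ the $i$th term is at most $(|b_i|+|b_{i+N}|)/N$, where $b_i$ occurs in the sum defining $m_p$ and $b_{i+N}$ occurs in the sum defining $m_q$. Both of these sums are negative, so in each of them the absolute values add up to at most $2N\Gamma$. This proves \eqref{comb}.

We integrate \eqref{comb} with $N=2^{|j|}$, using the first inequality with $t=\tau$ if $j\geq0$ and the second with $t=N\tau$ if $j<0$. By \eqref{tanaka} and \eqref{gap},
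$$\mathcal D_j:=\int_0^\infty\|f_t(\cdot+2^jt)-f_t\|_2^2\,\frac{dt}t\leq C(1+|j|)\min(1,2^j)\,L|I|\,\|G'\|_2^2.$$
Finally, $\widehat S(\xi)=\int_a^b(1-e^{-it\xi})\widehat{f_t}(\xi)\frac{dt}t$ and $\int_0^\infty|1-e^{-it}|^2t^{-3/2}\,dt<\infty$. The Cauchy--Schwarz inequality gives
$$|\widehat S(\xi)|^2\leq C\int_0^\infty|t\xi|^{\frac12}|\widehat{f_t}(\xi)|^2\frac{dt}t\leq C\sum_{j\in\Z}2^{-\frac j2}\int_0^\infty|e^{i2^jt\xi}-1|^2|\widehat{f_t}(\xi)|^2\frac{dt}t,$$
where the last step uses only the term with $1\leq2^j|t\xi|<2$. By Plancherel's theorem $\|S\|_2^2\leq C\sum_j2^{-j/2}\mathcal D_j$, and the lemma follows.
\end{proof}

\section{Decomposition into lenses}\label{decomp}

In this section we prove Theorem \ref{lenses}. Fix $E$. For a dyadic cube $Q$, let $B_Q$ be the concentric ball of radius $3\sqrt n\,\ell(Q)$. We say that $Q$ is \emph{$e$-monotone} if
$$|\{z\in E\cap B_Q:z+h\notin E\}|\leq\eta|Q|\quad\text{whenever }|h|\leq2\sqrt n\,\ell(Q)\text{ and }\angle(h,e)\leq\tfrac\pi4.$$
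The constant $\eta=\eta(n)>0$ is fixed in the next proof.

\begin{lemma}\label{graph} Suppose $R$ is a dyadic cube, $R'\subseteq R$ is measurable, and every dyadic $Q\subsetneq R$ that meets $R'$ is $e$-monotone. Then there is a set $U$ such that, up to null sets, $E\cap R'=U\cap R'$ and $U\cap Q$ is an $L$-lens of size $\sqrt n\,\ell(Q)$ for every dyadic cube $Q$. Here $L=L(n)$.
\end{lemma}

\begin{proof} Let $\mathcal C=\{h\neq0:\angle(h,e)<\pi/8\}$. Suppose that $x\in R'$ is a density point of $E$, that $y\in R'$ is a density point of $E^c$, and that $y-x\in\mathcal C$. We will reach a contradiction. Put $\rho=|y-x|$ and, for $i\geq1$,
$$B_i=B\big(x+2^{-i}(y-x),2^{-i-4}\rho\big).$$
Let $Q\ni x$ be the dyadic cube with $\ell(Q)\leq2^{-i}\rho/\sqrt n<2\ell(Q)$. Then $Q\subsetneq R$ and $B_i\cup B_{i+1}\subseteq B_Q$. Every $h\in B_i-B_{i+1}$ satisfies $|h|\leq2\sqrt n\,\ell(Q)$ and $\angle(h,e)\leq\frac\pi8+\arcsin\frac3{16}<\frac\pi4$. Integrating the monotonicity condition in $h$ gives
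$$|E\cap B_{i+1}|\,|B_i\setminus E|\leq C\eta|B_{i+1}||B_i|.$$
Fix $\eta$ so that $C\eta<1/4$. If $E$ fills more than half of $B_{i+1}$, it then fills more than half of $B_i$. This is the case for large $i$, so $E$ fills more than half of $B_1$. The same argument with the balls $B(y-2^{-i}(y-x),2^{-i-4}\rho)$ shows that $E^c$ fills more than half of $B_1$, which is impossible.

Let $U$ be the union of the cones $x+\mathcal C$ over the density points $x\in R'$ of $E$. These points lie in $\overline U$, and $U$ contains no density point of $E^c$ from $R'$. Since $U$ is empty or a Lipschitz epigraph, $E\cap R'=U\cap R'$ up to a null set.

Assume $U\neq\varnothing$, the other case being trivial. The cone $\mathcal C$ contains an open circular cone $\mathcal C'$, of aperture depending only on $n$, that lies in one open orthant. Any nonempty proper open subset of $\R^n$ that is invariant under adding $\mathcal C'$ is an $L$-epigraph in the direction of the axis of $\mathcal C'$. Up to its boundary, $Q=\bigcap_{i}H_i\setminus\bigcup_{i}H_i'$, where the $2n$ open coordinate half-spaces $H_i,H_i'$ have this invariance. We take $U_1=U\cap\bigcap_iH_i$ and $U_2=U_1\cap\bigcup_iH_i'$.
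\end{proof}

Next we show that the tent functions detect a failure of monotonicity. Put $\kappa=20n$.

\begin{lemma}\label{detect} There are $m\geq1$ and $c>0$, depending only on $n$, such that a dyadic cube $Q$ that is not $e$-monotone has one of the following properties:
\begin{enumerate}
\item[(I)] $\displaystyle\sum_{z_P\in\kappa Q,\ \ell(P)\leq\ell(Q)}\big(\ell(P)/\ell(Q)\big)^{1/2}\gamma_P\geq c\,\ell(Q)^{n-1}$;
\item[(II)] some node $P$ with $z_P\in\kappa Q$ and $\ell(P)=2^{-m}\ell(Q)$ satisfies $X^e_P\geq c\,\ell(Q)^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof} Rescale so that $\ell(Q)=1$. Choose an admissible $h$ for which $Z=\{z\in E\cap B_Q:z+h\notin E\}$ has measure greater than $\eta$, and let $g=\one_Z-\one_{Z+h}$. Let $\varphi\geq0$ be a smooth radial mollifier supported in the unit ball. For a suitable $c_n$, the field $K(x)=c_nx|x|^{-n}\int_{|y|>|x|}\varphi$ has divergence $\delta_0-\varphi$. For $0<s<1$ put $\varphi_s=s^{-n}\varphi(\cdot/s)$ and
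$$V=s^{1-n}K(\cdot/s)*g,\qquad W=\int_0^1(\one_Z*\varphi_s)(\cdot-th)\,dt.$$
Then $\dv V=g-g*\varphi_s$ and $h\cdot\nabla W=g*\varphi_s$. Moreover,
$$|V|\leq Cs,\quad|V(x)-V(y)|\leq C|x-y|^{\frac12},\quad0\leq W\leq1,\quad|D^2W|\leq Cs^{-2},$$
and both functions are supported within distance $5\sqrt n+1$ of the center of $Q$. We have
\begin{equation}\label{split}\eta<\int_Eg=-\int V\cdot dD\one_E+\int_Eh\cdot\nabla W.\end{equation}

The series $V=\Pi_0V+\sum_{j<0}\Pi_j(V-\Pi_{j+1}V)$ converges uniformly, and its coefficients at level $j$ are at most $C\min(s,2^{j/2})$. Let $\chi$ be the sum of those $\psi_P$, $P\in\PP_0$, that are supported in $\kappa Q$. Then $\chi=1$ at every node with a nonzero coefficient. Since $\Pi_j\chi=\chi$ for $j\leq0$, the definition of $\gamma_P$ gives
$$\sum_{P\in\PP_j}\chi(z_P)|F_P|=\sum_{P\in\PP_0}\chi(z_P)|F_P|+\sum_{2^j<\ell(P)\leq1}\chi(z_P)\gamma_P.$$
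The first sum on the right is at most $C$. Multiplying by $\min(s,2^{j/2})$ and summing in $j\leq0$, we get
$$\Big|\int V\cdot dD\one_E\Big|\leq Cs^{\frac12}+C\sum_{z_P\in\kappa Q,\ \ell(P)\leq1}\ell(P)^{\frac12}\gamma_P.$$

For the last term in \eqref{split} we use $|\nabla(W-\Pi_{-m}W)|\leq C2^{-m}s^{-2}$. If $F_P\cdot h<0$, then $\angle(F_P,e)\geq\pi/4$ and so $|F_P|\leq4X_P^e$. Hence
$$\int_Eh\cdot\nabla W\leq C2^{-m}s^{-2}-\sum_{P\in\PP_{-m}}W(z_P)F_P\cdot h\leq C2^{-m}s^{-2}+C\sum_{P\in\PP_{-m},\ z_P\in\kappa Q}X_P^e.$$
Fix $s$, and then $m$, so that $Cs^{1/2}+C2^{-m}s^{-2}\leq\eta/2$. The last sum has at most $C2^{mn}$ terms, so \eqref{split} forces (I) or (II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lenses}] For each dyadic cube $R$ choose a node $P_R$ with $2\kappa\ell(R)\leq\ell(P_R)<4\kappa\ell(R)$ that is nearest to the center of $R$. Then $\psi_{P_R}\geq4^{-n}$ on $\kappa R$. Choose a unit vector $e_R$ with $X_{P_R}^{e_R}=0$.

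We define families $\mathscr V(R)\subseteq\mathscr S(R)$ by examining the dyadic cubes $Q\subsetneq R$ one at a time, in order of decreasing size. Suppose $Q$ is not $e_R$-monotone and does not lie in a cube already placed in $\mathscr S(R)$. We then place $Q$ in $\mathscr V(R)$. We also place in $\mathscr S(R)$ all dyadic subcubes of $R$ of sidelength $\ell(Q)$ that meet $5\kappa Q$ and do not lie in an earlier member. By construction:
\begin{itemize}
\item the cubes of $\mathscr S(R)$ are disjoint, and every dyadic $Q\subsetneq R$ that is not $e_R$-monotone lies in one of them;
\item the cubes $2\kappa Q$, $Q\in\mathscr V(R)$, are disjoint;
\item $\sum_{S\in\mathscr S(R)}\ell(S)^{n-1}\leq C\sum_{Q\in\mathscr V(R)}\ell(Q)^{n-1}$.
\end{itemize}

Let $\mathscr F_0$ consist of the maximal dyadic cubes with $|E\cap R|>2^{-n-1}|R|$. They cover almost all of $E$ and satisfy $|E\cap R|\leq|R|/2$. By the relative isoperimetric inequality, $\sum_{R\in\mathscr F_0}\ell(R)^{n-1}\leq C\Per(E)$. Put $\mathscr F_{i+1}=\bigcup_{R\in\mathscr F_i}\mathscr S(R)$ and $\mathscr F=\bigcup_i\mathscr F_i$. We claim that
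\begin{equation}\label{packing}\sum_{R\in\mathscr F}\ell(R)^{n-1}\leq C\Per(E).\end{equation}
It suffices to sum $\ell(Q)^{n-1}$ over the cubes $Q\in\mathscr V(R)$, $R\in\mathscr F$. No cube occurs twice, and we divide into the two cases of Lemma \ref{detect}.

{\bfseries Case 1:} cubes with property (I). A point lies in $\kappa Q$ for at most $C$ dyadic cubes of each size. So these cubes contribute at most $C\sum_P\gamma_P\leq C\Per(E)$, by \eqref{budget}.

{\bfseries Case 2:} cubes with property (II). Fix $R$. For each such $Q\in\mathscr V(R)$ let $P(Q)$ be a node given by (II). Its tent is supported in $2\kappa Q$, so these nodes are distinct and pairwise incomparable. Lemma \ref{stop} with $P_0=P_R$ gives
$$\sum_{Q\in\mathscr V(R)\text{ with (II)}}\ell(Q)^{n-1}\leq C\sum_{P'\in\mathscr U(R)}\gamma_{P'},$$
where each $P'\in\mathscr U(R)$ satisfies $P(Q)\prec P'$ for some $Q$, and $\ell(P')<4\kappa\ell(R)$. Among the dyadic cubes $Q'$ with $Q\subsetneq Q'\subseteq R$ there is therefore one with $\ell(Q')\simeq\ell(P')$ and $\dist(z_{P'},Q')\leq C\ell(P')$. The cube $Q'$ determines $R$, since $R$ is the smallest member of $\mathscr F$ containing it. Thus a given node lies in $\mathscr U(R)$ for at most $C$ cubes $R\in\mathscr F$. Using \eqref{budget} again, we obtain \eqref{packing}.

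By \eqref{packing} we have $\sum_{R\in\mathscr F}|R|<\infty$, so almost every point lies in finitely many cubes of $\mathscr F$. Hence the disjoint sets $R'=R\setminus\bigcup_{S\in\mathscr S(R)}S$, $R\in\mathscr F$, cover almost all of $E$. Lemma \ref{graph} gives sets $U_R$ such that, up to null sets,
$$E\cap R'=(U_R\cap R)\setminus\bigcup_{S\in\mathscr S(R)}(U_R\cap S).$$
Each cube of $\mathscr F$ accounts for at most two of these lenses, so \eqref{packing} completes the proof.
\end{proof}

\section{Trace bounds for maximal operators}\label{maxbounds}

In this section $\Omega\in L^2(\Sn^{n-1})$ is even with mean zero, and $\mu$ is a Frostman measure. We begin with a formula for an epigraph $U$. After a rotation, $U=\{(u,x_n):x_n>A(u)\}$. Write $\bar u=(u,A(u))$, and for $\omega\in\Sn^{n-2}$ put
$$\Delta_t^\omega A(u)=\frac{A(u+t\omega)-A(u)}t,\qquad G_\omega(s)=\int_s^\infty k(\omega,\sigma)\,d\sigma-\frac12\int_\R k(\omega,\sigma)\,d\sigma.$$
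When $n=2$, the set $\Sn^0=\{\pm1\}$ carries counting measure. We claim that
\begin{equation}\label{rotations}T_{a,b}\one_U(\bar u)=\frac12\int_{\Sn^{n-2}}\int_a^b\big[G_\omega(\Delta_t^\omega A(u))-G_\omega(\Delta_{-t}^\omega A(u))\big]\frac{dt}t\,d\omega+O(\|\Omega\|_{3/2}),\end{equation}
with an error constant depending only on $n$. Write $y=(\tilde y,y_n)$. By polar coordinates, replacing the region $a<|y|<b$ by $a<|\tilde y|<b$ changes the left side by at most $2\int|\Omega(\theta)|\log(1/|\tilde\theta|)\,d\theta\leq C\|\Omega\|_{3/2}$, and $k$ has integral zero over the new region. Since $k$ is even, the substitution $y=-t(\omega,\sigma)$ turns the new integral into $\int\!\int_a^bG_\omega(\Delta_t^\omega A(u))\frac{dt}t\,d\omega$. Evenness also gives $G_{-\omega}(-s)=-G_\omega(s)$, while $\Delta_t^{-\omega}A=-\Delta_{-t}^\omega A$. Averaging over $\pm\omega$ yields \eqref{rotations}.

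From now on $L$ is the constant in Theorem \ref{lenses}.

\begin{lemma}\label{epigraph} Suppose $U$ is an $L$-epigraph and $B$ is a ball of radius $b$. Then
$$\int_B\ \sup_{0<a<b,\ |z-x|\leq a}|T_{a,b}\one_U(z)|\,d\mu(x)\leq C\|\Omega\|_2\,b^{n-1}.$$
\end{lemma}

\begin{proof} Assume $\|\Omega\|_2=1$ and put $g_{a,b}(u)=T_{a,b}\one_U(\bar u)$. We first note that, for all $0<a<b$,
\begin{equation}\label{L2}\fint_{B'}|g_{a,b}|^2\leq C\quad\text{for every ball }B'\subseteq\R^{n-1}\text{ of radius }r\geq b.\end{equation}
Indeed, fix $\omega$ and a line in the direction $\omega$ that meets $B'$. At the points of $B'$ on this line, the inner integral in \eqref{rotations} depends only on $\partial_\omega A$ on a segment of length $4r$. We apply Lemma \ref{line} on each line, integrate over the lines, and use Minkowski's inequality in $\omega$. Since $\int\!\int|k(\omega,s)|^2\,ds\,d\omega\leq C\int_{|y|>1}|k|^2\leq C$, we obtain \eqref{L2}.

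Next, the set of $|y|<\rho$ with $\one_U(x-y)\neq\one_U(z-y)$ has measure at most $C|x-z|\rho^{n-1}$. The Cauchy--Schwarz inequality on dyadic annuli gives
\begin{equation}\label{holder}|T_{a,b}\one_U(x)-T_{a,b}\one_U(z)|\leq C(|x-z|/a)^{\frac12}.\end{equation}

Rescale so that $b=1$. Fix $\ep>0$, and let $\lambda$ exceed a large dimensional constant. Let $H$ be the set of $x\in B$ such that $|T_{a,1}\one_U(z)|>\lambda$ for some $\ep<a<1$ and $|z-x|\leq a$. Since $\Omega$ has mean zero, replacing $a$ by $\max(a,\dist(z,\partial U))$ does not change this integral. So we may assume $\dist(z,\partial U)\leq a<1$. Let $B'_x\subseteq\R^{n-1}$ be the ball with center $\tilde x$ and radius $a$. For $u\in B_x'$ we have $|\bar u-x|+|\bar u-z|\leq Ca$, and hence $|g_{a,1}(u)|\geq\lambda-C$ by \eqref{holder}. Applying \eqref{L2} to $g_{\ep,a}$, we find
$$\Big(\fint_{B'_x}|g_{\ep,1}|^2\Big)^{\frac12}\geq\lambda-C\geq\frac\lambda2.$$
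By Vitali's lemma there are disjoint balls $B(u_i,a_i)$ among the $B_x'$ such that the balls $B(\bar u_i,Ca_i)\subseteq\R^n$ cover $H$. All the $B'_x$ lie in one ball of radius $2$, so \eqref{L2} gives $\mu(H)\leq C\sum_ia_i^{n-1}\leq C\lambda^{-2}$. Let $\ep\to0$ and integrate in $\lambda$, using $\mu(B)\leq1$ for the remaining values.
\end{proof}

\begin{lemma}\label{lens} If $D$ is an $L$-lens of size $r$, then
$$\int T_\Omega^*\one_D\,d\mu\leq C\|\Omega\|_2\,r^{n-1},\qquad\int\NT\one_D\,d\mu\leq C\|\Omega\|_{\mathcal X}\,r^{n-1}.$$
\end{lemma}

\begin{proof} We may assume $D=U_1\setminus U_2\subseteq B(0,1)$. Let $|x|<2$ and $|z-x|\leq a$. If $a\geq1$, then $|T_{a,\infty}\one_D(z)|\leq C\|\Omega\|_2$. If $a<1$, then $T_{a,\infty}\one_D(z)=T_{a,4}\one_{U_1}(z)-T_{a,4}\one_{U_2}(z)$. By Lemma \ref{epigraph},
$$\int_{B(0,2)}\NT\one_D\,d\mu\leq C\|\Omega\|_2.$$

For $j\geq1$ let $\mu_j$ be the restriction of $\mu$ to $\{2^j\leq|x|<2^{j+1}\}$. The function $\mu_j(B(y,1))$ is at most $1$ and has integral at most $C2^{j(n-1)}$. By the Cauchy--Schwarz inequality,
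$$\int T_\Omega^*\one_D\,d\mu_j\leq\int_{|y|\geq2^{j-1}}|k(y)|\,\mu_j(B(y,1))\,dy\leq C2^{-\frac j2}\|\Omega\|_2.$$
This proves the first inequality.

For the second, let $|x|\geq2$ and $|z-x|\leq a$. The points $y$ that contribute to $T_{a,\infty}\one_D(z)$ lie in $B(z,1)$ and satisfy $|y|\geq|x|/4$. Their directions fill a set of measure at most $C|x|^{1-n}$, and on each ray they lie in a segment of length $2$. If $\Omega^*$ is the decreasing rearrangement of $|\Omega|$, it follows that
$$\NT\one_D(x)\leq\frac C{|x|}\int_0^{C|x|^{1-n}}\Omega^*,\qquad\sum_{j\geq1}\int\NT\one_D\,d\mu_j\leq C\sum_{j\geq1}2^{j(n-2)}\int_0^{C2^{j(1-n)}}\Omega^*.$$
For $n=2$ the last sum is at most $C\sum_j2^{-j/2}\|\Omega\|_2$. For $n\geq3$ it is at most $C\int_0^\infty t^{\frac1{n-1}}\Omega^*(t)\frac{dt}t\simeq\|\Omega\|_{L^{n-1,1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}] Let $E$ have finite measure and finite perimeter. By Theorem \ref{lenses}, $\one_E=\sum_j(\one_{D_j}-\sum_i\one_{D_{ji}})$, and both sums converge in $L^2$ by disjointness. Thus $T_\Omega^*\one_E\leq\sum_DT_\Omega^*\one_D$ at every point, where $D$ runs over all the lenses. Lemma \ref{lens} gives $\int T_\Omega^*\one_E\,d\mu\leq C\|\Omega\|_2\Per(E)$. For general $f$ we may assume $f\geq0$. Then $T_\Omega^*f\leq\int_0^\infty T_\Omega^*\one_{\{f>t\}}\,dt$, and the coarea formula finishes the proof.
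\end{proof}

The same argument proves that
\begin{equation}\label{NTbound}\int\NT f\,d\mu\leq C\|\Omega\|_{\mathcal X}|Df|(\R^n),\qquad f\in BV\cap L^2.\end{equation}

\begin{proof}[Proof of Corollary \ref{pv}] Let $\mathcal Of=\limsup_{a,b\to0}|T_{a,b}f|\leq2T^*_\Omega f$. By Frostman's lemma it is enough to show that $\int\mathcal Of\,d\mu=0$ for every Frostman measure. By Theorem \ref{trace} and approximation in $L^2(\Sn^{n-1})$, we may assume that $\Omega$ is smooth. The majorants in the last proof are finite $\mu$-almost everywhere, so dominated convergence reduces the problem to lenses, and hence to $f=\one_U$ with $U$ an epigraph. Clearly $\mathcal O\one_U=0$ off $\partial U$.

We write $\Omega$ as a spherical divergence, as in \cite{MP}. The field $K(y)=|y|^{1-n}(\nabla_{\Sn}\Delta_{\Sn}^{-1}\Omega)(y')$ is odd, smooth away from the origin, tangent to the spheres $|y|=r$, and satisfies $\dv K=k$ there. Hence
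$$T_{a,b}\one_U(x)=\int_{a<|x-y|<b}K(x-y)\cdot dD\one_U(y).$$
For a smooth odd kernel that is homogeneous of degree $1-n$, the principal value against any finite measure exists $\mathcal H^{n-1}$-almost everywhere on a Lipschitz graph \cite[Chapter 20]{Ma}. We apply this to $D\one_U$ restricted to large balls. Since $\mu\ll\mathcal H^{n-1}$, the proof is complete.
\end{proof}

\section{Weighted estimates and pointwise bounds}\label{ptwise}

We now prove Theorem \ref{pointwise}. Assume $\|\Omega\|_{\mathcal X}=1$ and fix $f\in C_c^\infty(\R^n)$.

\begin{proof}[Proof of \eqref{W}] We may assume that $\mu\neq0$ has compact support. Mollifying $\mu$ increases $M_1\mu$ by at most a dimensional factor, and $T_\Omega^*f$ is lower semicontinuous. So we may also assume that $M_1\mu$ is bounded. The sets $O_j=\{M_1\mu>2^j\}$ are open and bounded, are empty for large $j$, and increase to $\R^n$ as $j\to-\infty$. Let $d_j=\dist(\cdot,O_j^c)$ and
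$$f_j(x)=\fint_{|y|<1}f\big(x+\tfrac18d_j(x)y\big)\,dy,\qquad w_j(x)=\fint_{|y|<1}|\nabla f|\big(x+\tfrac12d_j(x)y\big)\,dy.$$
Each $f_j$ is Lipschitz, equals $f$ off $O_j$, and satisfies $|\nabla f_j(x)|\leq2\fint_{B(x,d_j(x)/8)}|\nabla f|\leq Cw_j(x)$ almost everywhere on $O_j$. By Fubini's theorem, $\int_{O_j}w_j\leq C\int_{O_j}|\nabla f|$. Hence $h_j=f_{j+1}-f_j$ vanishes off $O_j$ and
\begin{equation}\label{hj}\|\nabla h_j\|_1\leq C\int_{O_j}(w_j+w_{j+1})\leq C\int_{O_j}|\nabla f|.\end{equation}

Fix $j$, and write $d=d_{j+1}$ and $B_x=B(x,d(x)/8)$ for $x\in O_{j+1}$. If $y,z\in B_x$ and $i\in\{j,j+1\}$, then $B(z,d_i(z)/8)\subseteq B(y,d_i(y)/2)$ and the radii are comparable, because $d\leq d_i$. Thus $\|\nabla h_j\|_{L^\infty(B_x)}\leq C\inf_{B_x}(w_j+w_{j+1})$. We split the singular integral at the radius $d(x)/8$ and use the mean zero condition on the inner part. This gives
\begin{equation}\label{local}T_\Omega^*h_j(x)\leq\fint_{B_x}\big[\NT h_j+Cd\,(w_j+w_{j+1})\big],\qquad x\in O_{j+1}.\end{equation}
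Define
$$\rho(y)=\int_{O_{j+1}}\frac{\one_{B_x}(y)}{|B_x|}\,d\mu(x),\qquad\tilde\mu=\mu|_{O_{j+1}^c}+\rho\,dy.$$
If $r\geq d(y)$, then $B(y,r)$ lies in a ball of radius $2r$ centered outside $O_{j+1}$, so $\mu(B(y,r))\leq C2^jr^{n-1}$. In particular $\rho\leq C2^j/d$ on $O_{j+1}$, and $\rho=0$ elsewhere. It follows that $\tilde\mu(B(y,r))\leq C2^jr^{n-1}$ for every ball. Indeed, for $r\leq d(y)/2$ we use the bound on $\rho$, and for $r>d(y)/2$ we use $\tilde\mu(B(y,r))\leq\mu(B(y,2r))$. By \eqref{local}, \eqref{NTbound}, and \eqref{hj},
$$\int T_\Omega^*h_j\,d\mu\leq\int\NT h_j\,d\tilde\mu+C2^j\int_{O_{j+1}}(w_j+w_{j+1})\leq C2^j\int_{O_j}|\nabla f|.$$

Finally, write $f=f_J+\sum_{j\geq J}h_j$. As $J\to-\infty$ we have $R=d_J(0)\to\infty$. For large $R$ the function $f_J$ is supported in $B(0,R/2)$ and $|\nabla f_J|\leq CR^{-n}\|\nabla f\|_1$. Hence $T_\Omega^*f_J\leq CR^{1-n}\|\nabla f\|_1\to0$ on the support of $\mu$. Since $\sum_j2^j\one_{O_j}\leq2M_1\mu$, we obtain \eqref{W} for $T^*_\Omega$.
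\end{proof}

\begin{proof}[Proof of \eqref{P}] Let $C_0$ be the constant just obtained, and put $\mathcal A_j\nu(x)=2^{j(1-n)}\nu(B(x,2^j))$. Then $M_1\mu\leq2^{n-1}\sup_j\mathcal A_j\mu$. The set $\mathcal K$ of sequences $(g_j)$ with $g_j\geq0$ and $\sum_jg_j\leq|\nabla f|$ is convex, and it is compact in the product of the weak $L^2$ topologies. For each $x$ the map $(g_j)\mapsto\sum_j\mathcal A_jg_j(x)$ is continuous on $\mathcal K$, because $\sum_j\mathcal A_j(|\nabla f|)(x)<\infty$. By compactness it suffices to find, for each finite set $Z\subseteq\R^n$, an element of $\mathcal K$ with $T_\Omega^*f\leq2^{n-1}C_0\sum_j\mathcal A_jg_j$ on $Z$.

Suppose there is none. Separating a compact convex subset of $\R^Z$ from a translated orthant, we get a measure $\mu\geq0$ on $Z$ with
$$\int T_\Omega^*f\,d\mu>2^{n-1}C_0\sup_{\mathcal K}\sum_j\int g_j\,\mathcal A_j\mu=2^{n-1}C_0\int|\nabla f|\sup_j\mathcal A_j\mu\geq C_0\int|\nabla f|\,M_1\mu.$$
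This contradicts \eqref{W} for $T_\Omega^*$.
\end{proof}

The last argument uses nothing about the operator, so \eqref{W} and \eqref{P} are equivalent for every $\Omega$.

\section{Necessary conditions}\label{nec}

In this section we prove Theorem \ref{necessary}. Suppose \eqref{T} holds with constant $C_0$. The same is then true for all rotations of $\Omega$, and for their averages against smooth probability densities on $SO(n)$. Such averages are smooth and approximate $\Omega$ in $L^1$. So in (a) and (b) we may assume that $\Omega$ is smooth, provided that in (b) we prove
\begin{equation}\label{apriori}\|\Omega\|_2\leq C(C_0+\|\Omega\|_1).\end{equation}

\subsection{Evenness}
The multiplier $m$ of $T_\Omega$ is homogeneous of degree zero and continuous on the sphere. Let $f_\ep(u,x_n)=g(u)h(x_n/\ep)$, where $g\neq0$ and $h$ are test functions and $h$ is odd. By Fourier inversion and dominated convergence, as $\ep\to0$,
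$$T_\Omega f_\ep(u,0)\to c\,g(u)\big(m(e_n)-m(-e_n)\big)\int_\R\frac{h(t)}t\,dt,\qquad\|\nabla f_\ep\|_1\to\|g\|_1\|h'\|_1,$$
with $c\neq0$. Apply \eqref{T} to a multiple of surface measure on $\{x_n=0\}$. Fatou's lemma gives
$$|m(e_n)-m(-e_n)|\,\Big|\int_\R\frac{h(t)}t\,dt\Big|\leq CC_0\|h'\|_1.$$
The integral can be arbitrarily large while $\|h'\|_1=4$, so $m(e_n)=m(-e_n)$. The same holds in every direction. Thus $m$ is even, and so is $\Omega$. This proves (a).

\subsection{Square integrability}
Let $n=2$, and let $\Omega$ be smooth and even. We use the notation of Section \ref{maxbounds} with $\omega=1$. Thus $G'(s)=-k(1,s)$, and $G'$ and $G''$ are bounded. For a smooth $2\pi$-periodic function $A$ put
$$S_A(u)=\int_0^1\big[G(\Delta_tA(u))-G(\Delta_{-t}A(u))\big]\frac{dt}t.$$

{\bfseries Step 1.} We show that if $|A|\leq1$, then
\begin{equation}\label{test}\fint_0^{2\pi}|S_A|\leq CC_0\Big(1+\fint_0^{2\pi}|A'|\Big)+C\|\Omega\|_{3/2}.\end{equation}
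Let $H$ be smooth, odd, nondecreasing, and equal to $1/2$ on $[1,\infty)$. Let $\chi$ be a fixed test function equal to $1$ on $[-1,2\pi+1]\times[-2,2]$. The functions $f_\ep(x)=\chi(x)H((x_2-A(x_1))/\ep)$ satisfy $\|\nabla f_\ep\|_1\leq C(1+\fint|A'|)$. For $u\in[0,2\pi]$ and $|y|<1$,
$$f_\ep(\bar u+y)+f_\ep(\bar u-y)=H\Big(\frac{y_2-p}\ep\Big)-H\Big(\frac{y_2-q}\ep\Big),$$
where $p=A(u+y_1)-A(u)$ and $q=A(u)-A(u-y_1)$. The right side has $L^1(dy_2)$ norm $|p-q|\leq\|A''\|_\infty y_1^2$. Since $k$ is even, it follows that $|T_{0,a}f_\ep(\bar u)|\leq C\|\Omega\|_\infty\|A''\|_\infty a$ for $a<1$, uniformly in $\ep$. Also $|T_{1,\infty}f_\ep(\bar u)|\leq C\|\Omega\|_1$, and $T_{a,1}f_\ep(\bar u)\to T_{a,1}\one_U(\bar u)$ as $\ep\to0$. Using \eqref{rotations} and letting $a\to0$, we get
$$\liminf_{\ep\to0}|T_\Omega f_\ep(\bar u)|\geq|S_A(u)|-C\|\Omega\|_{3/2}.$$
The image of $\frac12\one_{[0,2\pi]}\,du$ under $u\mapsto\bar u$ is a Frostman measure, so \eqref{T} and Fatou's lemma give \eqref{test}.

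{\bfseries Step 2.} We add a fast oscillation to $A$. Fix $0<\delta\leq1$ and put
$$q_\theta(\tau)=\frac{\sin(\theta+\tau)-\sin\theta}\tau,\qquad\Phi(s,\theta)=\int_0^\infty\big[G(s+\delta q_\theta(\tau))-G(s+\delta q_\theta(-\tau))\big]\frac{d\tau}\tau.$$
We have $|q_\theta|\leq1$, $q_{-\theta}(\tau)=q_\theta(-\tau)$, and $q_\theta(\tau)-q_\theta(-\tau)=-2\sin\theta\,(1-\cos\tau)/\tau$. Therefore $\Phi$ is continuous and
\begin{equation}\label{Phi}\Phi(s,-\theta)=-\Phi(s,\theta),\qquad|\Phi(s,\theta)+\pi\delta G'(s)\sin\theta|\leq\pi\delta^2\|G''\|_\infty.\end{equation}
If $A^\lambda(u)=A(u)+\delta\lambda^{-1}\sin\lambda u$, with $\lambda$ a positive integer, then
\begin{equation}\label{twoscale}S_{A^\lambda}(u)=S_A(u)+\Phi(A'(u),\lambda u)+O_{A,G}(\lambda^{-\frac12}).\end{equation}
To see this, note that $\Delta_tA^\lambda(u)=\Delta_tA(u)+\delta q_{\lambda u}(\lambda t)$. For $|t|>\lambda^{-1/2}$ we drop the second term, which is at most $2/(\lambda|t|)$. For $|t|<\lambda^{-1/2}$ we replace the first term by $A'(u)$, with error $O(|t|)$. These changes, and the omitted parts of the integrals defining $S_A$ and $\Phi$, each contribute $O(\lambda^{-1/2})$.

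{\bfseries Step 3.} Fix $N$, let $\delta=N^{-1/2}$, and take
$$A(u)=\delta\sum_{j=1}^N\lambda_j^{-1}\sin\lambda_ju,$$
where the integers $N\leq\lambda_1\ll\dots\ll\lambda_N$ are chosen successively large. By \eqref{twoscale}, $S_A(u)$ is then uniformly close to $\sum_j\Phi(\delta\sum_{i<j}\cos\lambda_iu,\lambda_ju)$. At the same time $(\lambda_1u,\dots,\lambda_Nu)$ becomes equidistributed modulo $2\pi$. Let $\theta_j$ be independent and uniform on $[-\pi,\pi]$, and put $s_j=\delta\sum_{i\leq j}\cos\theta_i$. Since $\E|s_N|\leq1$, in the limit \eqref{test} gives
\begin{equation}\label{random}\E\Big|\sum_{j=1}^N\Phi(s_{j-1},\theta_j)\Big|\leq C(C_0+\|\Omega\|_{3/2}).\end{equation}
Changing the signs of the $\theta_j$ does not change the $s_j$. By \eqref{Phi} and Khintchine's inequality, the left side of \eqref{random} is at least
$$c\,\E\Big(\frac1N\sum_{j=1}^N|G'(s_{j-1})|^2\sin^2\theta_j\Big)^{\frac12}-C\delta\|G''\|_\infty.$$
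The variables $|G'(s_{j-1})|^2(\sin^2\theta_j-\frac12)$ are bounded and orthogonal, so we may replace $\sin^2\theta_j$ by $\frac12$ as $N\to\infty$. By Donsker's theorem the expectation converges to $\E(\int_0^{1/2}|G'(\beta_t)|^2dt)^{1/2}$, where $\beta$ is a standard Brownian motion. Let $\Lambda(s)$ be its local time at level $s$ and time $1/2$ (see \cite{MoP}). The function $\E\Lambda(s)^{1/2}$ has a positive lower bound on $[-1,1]$. The occupation time formula and Minkowski's inequality give
$$\E\Big(\int_0^{\frac12}|G'(\beta_t)|^2dt\Big)^{\frac12}=\E\,\big\|G'\Lambda^{\frac12}\big\|_{L^2(\R)}\geq\big\|G'\,\E\Lambda^{\frac12}\big\|_{L^2(\R)}\geq c\|G'\|_{L^2(-1,1)}.$$
The last norm is comparable to the $L^2$ norm of $\Omega$ on an arc of length $\pi/2$. Rotating, we obtain $\|\Omega\|_2\leq C(C_0+\|\Omega\|_{3/2})$. Since $\|\Omega\|_{3/2}\leq\|\Omega\|_1^{1/3}\|\Omega\|_2^{2/3}$, inequality \eqref{apriori} follows. This proves (b).

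\subsection{The optimal classes}
It remains to prove (c). For $n=2$ it follows from (b) by taking even rearrangements and subtracting the mean. So let $n\geq3$ and $0\leq\Theta\in\mathcal Y$.

Choose an even function on $\Sn^1$ with the same normalized distribution as $\Theta$, and let $\Omega_0$ be that function minus its mean. Write $\R^n=\R^2\times\R^{n-2}$ and put $\Omega(y,w)=\Omega_0(y/|y|)$. Then $\Omega\in\mathcal Y$ is even and has mean zero. For test functions $f_R(x,z)=f(x)g(z/R)$,
$$T_\Omega f_R(x,Rz)=\iint\frac{\Omega_0(y/|y|)}{(|y|^2+|w|^2)^{n/2}}\big[f(x-y)-f(x)\one_{|y|<1}\big]\,g\Big(z-\frac wR\Big)\,dw\,dy,$$
which tends to $c\,g(z)T_{\Omega_0}f(x)$ as $R\to\infty$, with $c>0$. Also $R^{2-n}\|\nabla f_R\|_1\to\|\nabla f\|_1\|g\|_1$. If $\mu_0$ is a Frostman measure on $\R^2$, then $\mu_0\times dz$ is a dimensional multiple of one on $\R^n$. By Fatou's lemma, \eqref{T} for $\Omega$ implies \eqref{T} for $\Omega_0$. Hence $\Theta\in L^2$ by (b).

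For the second assertion, rearrange $\Theta$ to be a nondecreasing function of $|\theta_n|$, and let $\Omega=\Theta-\fint\Theta$. Take a test function $f\geq0$ supported in $B(0,1)$ with integral $1$, and let $\mu=\sum_{j\geq2}2^{j(n-1)}\delta_{2^je_n}$. Then $M_1\mu\leq C$ on $B(0,1)$, while
$$T_\Omega f(2^je_n)\geq2^{-jn}\big(c\,\Theta^*(C2^{j(1-n)})-C\|\Theta\|_1\big).$$
So \eqref{W} forces $\sum_{j\geq2}2^{-j}\Theta^*(C2^{j(1-n)})<\infty$, that is, $\Theta\in L^{n-1,1}$. This completes the proof of Theorem \ref{necessary}, and with it the proof of Theorem \ref{plane}.\qed

\end{document}
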